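\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\YY}{\mathcal Y}
\newcommand{\RR}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ov}{\overline}

\begin{document}
\title{On the membership problem in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

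\begin{abstract}
We prove a structure theorem for all finitely generated subgroups of Thompson's group $F$. Every such subgroup $H$ is cut out of a decidable finitely generated overgroup by linear conditions: membership in $H$ reduces to membership in one finitely generated submodule of a permutation module. We solve this linear problem unless $H$ has a special kind of invariant lamination. In particular, membership is decidable in every finitely generated subgroup of $F$ with no infinite simple subquotient, such as a solvable subgroup or a subgroup of a Brin--Navas group. The membership problem in full generality remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

R.~Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes in $2^{\Z}$ \cite{CFP}. Its word, conjugacy and simultaneous conjugacy problems are decidable \cite{CFP,GuSa97,KM}, and Golan \cite{G} proved that its generation problem is decidable.

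Behind the generation problem stands the membership problem. Guba and Sapir \cite{GuSa99} asked whether $F$ has a finitely generated subgroup with undecidable membership, or equivalently with non-recursive distortion; see also \cite[Section 6.4]{S}. Thompson's group $V$ has such a subgroup because it contains a product of two free groups \cite{Bi}, but $F$ has no non-abelian free subgroups. On the positive side, the Stallings $2$-core decides membership in the closure $\Cl(H)$ of a finitely generated subgroup $H$, that is, in the group of piecewise-$H$ elements of $F$ \cite{G,GS}. Bleak, Brough and Hermiller \cite{BBH} solved the problem for solvable groups generated by one-bump functions with fundamental domains.

The core only records the germs of $H$. It says nothing about how the actions of $H$ at different places depend on one another. This dependence was determined in \cite{G} when $\Cl(H)\supseteq[F,F]$. Our first theorem describes it for every $H$. We write $H_{(p)}$ for the group of elements of $H$ which are the identity on a given side of a point $p$, close to $p$.

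\begin{Theorem}\label{A}
Let $H\le F$ be finitely generated. There are a finitely generated group $\widehat H\ge H$ of piecewise-linear homeomorphisms, a finite union $X$ of $H$-sets $H/H_{(p)}$ with $p$ rational, and a finitely generated $\Z H$-submodule $V\le\Z[X]$, such that the following hold.
\begin{enumerate}
\item[(1)] It is decidable whether an element of $F$ lies in $\widehat H$.
\item[(2)] Given $g\in\widehat H$, one can compute $\kappa(g)\in\Z[X]$ such that $g\in H$ if and only if $\kappa(g)\in V$.
\end{enumerate}
\end{Theorem}

Thus the only possible source of undecidability is linear algebra in a permutation module. We can solve the linear problem outside one dynamical situation. Call an open interval $J$ a \emph{recurrent leaf} of $H$ if its $H$-translates are pairwise nested or disjoint, and $J$ is an increasing union of translates whose closures lie in $J$. Call it \emph{rigid} if some intersection of a non-empty family of translates of $J$ contains $\ov J$ and is preserved by every element of $H$ which is the identity near both ends of $J$, inside $J$.

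\begin{Theorem}\label{B}
Let $H\le F$ be finitely generated. Suppose that $H$ has no rigid recurrent leaf, or that $H$ has no infinite simple subquotient. Then membership in $H$ is decidable.
\end{Theorem}

Groups with no infinite simple subquotient form a class which is closed under subgroups and extensions. By a theorem of Mal'cev it contains all locally solvable groups. It therefore contains the Brin--Navas group \cite{Br,N}, which is (locally solvable)-by-cyclic.

\begin{Corollary}
Every finitely generated solvable subgroup of $F$, and every finitely generated subgroup of $F$ which embeds in the Brin--Navas group, has decidable membership and recursive distortion.
\end{Corollary}

We do not solve the linear problem in the presence of rigid recurrent leaves, so the question of Guba and Sapir remains open. Our algorithms depend on $H$, as that question allows.

The idea is to cut the interval along sets $C$ across which $H$ transmits only abelian information. Section~\ref{s:complete} shows that finitely many orbits of such cuts reduce $H$ to abelian and metabelian local groups. The group $\widehat H$ is obtained by letting the two sides of every cut act independently. Section~\ref{s:charge} shows that the failure of an element of $\widehat H$ to lie in $H$ is measured by a finitely presented module. Section~\ref{s:member} proves Theorems \ref{A} and \ref{B}.

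We use the semi-core of \cite{G}, the theory of prefix rewriting \cite{Ca}, and the alternative of Brum, Matte Bon, Rivas and Triestino between laminar and locally moving actions \cite{BMRT}. The double commutator argument and the leading-term argument of Hilbert's basis theorem are classical. Passing to the gaps of a minimal set was used for closed subgroups in \cite{G2}.

\section{Preliminaries on $F$}

\subsection{One-sided points}

Maps act on the left, and $[c,c']=cc'c^{-1}c'^{-1}$. We fix a finitely generated $H\le F$. After conjugating $F$ into $[\frac12,1]$, we may assume that $H$ is the identity near $0$.

Let $\Omega=\{x^+:0\le x<1\}\cup\{x^-:0<x\le1\}$, with the natural order, in which $x^-<x^+$, and the order topology. It is a compact space on which $F$ acts. We identify a real interval $(a,b)$ with the open interval of $\Omega$ whose boundary consists of the \emph{ends} $a^+$ and $b^-$. A binary word $u$ defines a clopen dyadic interval $[u]$.

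An element $g$ is \emph{trivial at} $p\in\Omega$ if it is the identity near $p$. The points where it is not trivial form the clopen set $\supp g$. This set is the union of finitely many \emph{bumps}, the closures of the orbitals of $g$. If $g$ preserves a set $C$, then $g|_C$ is the map equal to $g$ on $C$ and to the identity elsewhere.

We write $H_K$ for the stabilizer of a point or set $K$, and $H_{(K)}$ for the group of elements trivial at every point of $K$. The group $H_p/H_{(p)}$ is trivial or infinite cyclic. In the second case $p$ is called \emph{periodic}; it is then rational. We let $\FF$ be the free group on a finite generating set of $H$, and use the same notation for its subgroups.

\subsection{The semi-core and stabilizers}

Fix tree diagrams for the generators, and the inverse diagrams for their inverses. Let $\sim$ be the least equivalence relation on binary words which contains their pairs of branches and is preserved by appending a letter. If $u\sim v$, then an element of $H$ maps $[u]$ linearly onto $[v]$.

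The classes of prefixes of branches are the \emph{states}. A state is \emph{inner} if it contains a proper prefix of a branch. Reading a word $w$ from the state of the empty word, for as long as the current state is inner, gives a state $q$ and an unread suffix $r$. The pair $(q,r)$ is the \emph{type} of $w$.

Choose $u_q\in q$ for every state, taking the empty word in its own state. For inner $q$ and $i\in\{0,1\}$, choose $\tau_{q,i}\in\FF$ mapping $[u_qi]$ linearly onto $[u_{q'}]$, where $q'$ is the state of $u_qi$. Let $e_w$ be the product of the $\tau$'s along the reading of $w$. It maps $[w]$ linearly onto $[u_qr]$.

For a pair of branches $u\to v$ of a letter $s$, put $g=e_vse_u^{-1}$. This word is trivial on $[u_q]$, where $q$ is the state of $u$. Let $\Gamma$ be the finite family of these words. For every word $r$, the words $ur$ and $vr$ have the same type, and $e_{vr}se_{ur}^{-1}=mgm^{-1}$, where $m=e_{ur}e_u^{-1}=e_{vr}e_v^{-1}$.

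Now let $d=s_n\cdots s_1\in\FF_{(p)}$. Follow a long prefix $w$ of $p$ through the letters of $d$, writing it as $u_jr_j$ when it meets a branch $u_j$ of $s_j$. Telescoping gives the identity in $\FF$
\begin{equation}\label{fact}
d=(k_n^{-1}g_nk_n)\cdots(k_1^{-1}g_1k_1),\qquad g_j\in\Gamma,\quad k_j=e_{u_j}e_{u_jr_j}^{-1}e_w .
\end{equation}
Every factor is trivial on $[w]$, and nothing changes if $w$ is lengthened. A conjugate of an element of $\Gamma$ will be called a \emph{$\Gamma$-conjugate}.

\begin{Lemma}\label{gen}
Let $p\in\Omega$.
\begin{enumerate}
\item[(a)] $\FF_{(p)}$ is generated by the words $k^{-1}gk$, where $g=e_vse_u^{-1}\in\Gamma$, $k=e_ue_{ur}^{-1}e_w$, and $w$ is a prefix of $p$ of the same type as $ur$.
\item[(b)] $\FF_p$ is generated by finitely many words together with a set of these $\Gamma$-conjugates in which each pair $(g,kp)$ occurs at most once.
\item[(c)] If $p$ is periodic, it has arbitrarily long prefixes $w$ with the following property. If $q$ is the state of $w$, then a product of the $\tau^{-1}$'s along a cycle of states contracts $[u_q]$ linearly towards $e_wp$.
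\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is \eqref{fact}. For (b), two conjugators with the same $g$ and $kp$ can be written with the same $r$. They then differ by $e_{w'}^{-1}e_w$, where $w,w'$ are prefixes of $p$ with the same type and the same tail. Such words form a cyclic group, and $\FF_p/\FF_{(p)}$ is also cyclic. For (c), an element of $H_p\setminus H_{(p)}$ relates long prefixes of $p$ of different lengths which have the same type and tail. So all prefixes of $p$ have inner states, and the pair (state, tail) recurs.
\end{proof}

If $\gamma$ preserves a closed set $K$ which meets $\supp\gamma$, then $K$ contains an end of a bump of $\gamma$. We use this often.

\begin{Lemma}\label{fg}
Let $K\subseteq\Omega$ be closed, with $H_K=H_p$ for some point $p$. Suppose that no point lies in infinitely many translates of $K$. Then $\FF_K$ is generated by finitely many words and by $\Gamma$-conjugates trivial on $K$. In particular $H_K/H_{(K)}$ is finitely generated.
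\end{Lemma}

\begin{proof}
If a generator $k^{-1}gk$ from Lemma \ref{gen}(b) is not trivial on $K$, then $kK$ contains an end of a bump of $g$. This leaves finitely many choices for $kK$, hence for $kp$.
\end{proof}

\subsection{Regular sets}

Encode a point of $\Omega$ by its sign and the corresponding binary expansion. A subset of $\Omega$ is \emph{regular} if it is accepted by a B\"uchi automaton. Regular sets include the intervals with rational endpoints. They are effectively closed under Boolean operations and topological closure, their emptiness is decidable, and a non-empty one contains a rational point \cite{Bu}. If $\RR$ is a regular language in the generators of $H$ and $Y$ is regular, then $\RR Y$ is effectively regular. Indeed, iterated prefix rewriting amounts to replacing a prefix from one of finitely many regular languages by a word from a corresponding regular language \cite{Ca}.

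\begin{Lemma}\label{reg}
Let $p$ be periodic.
\begin{enumerate}
\item[(a)] The regular subsets of $Hp$ are exactly the sets $\RR p$ with $\RR$ regular.
\item[(b)] The set of points moved by $H_{(p)}$ is regular.
\item[(c)] A regular set containing an irrational $\alpha^-$ contains an irrational $\beta^-$ with $\beta>\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $w$ as in Lemma \ref{gen}(c). The points of $Hp$ are the points $e_v^{-1}e_wp$, where $v$ has the same type as $w$. The word $e_v^{-1}$ is produced from $v$ by a finite automaton.

(b) The conjugators in Lemma \ref{gen}(a) form a regular language for each $g$.

(c) An accepting run writes the expansion of $\alpha$ as $uv\xi$, where $v$ labels a non-empty loop. Since $v\xi\ne\xi$, one of the accepted words $u\xi$, $uvv\xi$ is larger.
\end{proof}

\subsection{Orbitals}

An element \emph{displaces} a set if it maps the set off itself.

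\begin{Lemma}\label{disp}
Let $Y$ be a finite union of disjoint open real intervals.
\begin{enumerate}
\item[(a)] If a group preserves each of these intervals and has no fixed point in $Y$, then it displaces every compact $K\subset Y$.
\item[(b)] Suppose that the elements of $H$ supported in $Y$ have no common fixed point in $Y$. Then $[c,c']|_Y\in H$ for all $c,c'\in H_{(\partial Y)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We may assume that $K$ meets each interval in an interval. Let $h$ displace $K$ in the last interval. By induction, let $g$ displace $K\cup hK$ in the others. In the last interval $K\cap ghK$ and $hK\cap gK$ cannot both be non-empty, since $g$ preserves order. So $gh$ or $h^{-1}g$ displaces $K$.

(b) Let $k\in H$ be supported in $Y$ and displace $Y\cap(\supp c\cup\supp c')$. Then $[[c,k],c']=[c,c']|_Y$.
\end{proof}

An orbital $O$ of a group $G\le F$ is \emph{full} if $G$ has non-trivial germs at both of its ends. Then finitely many elements of $G$ have no common fixed point in $O$, so there is a minimal set. There are two cases.

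We call $O$ \emph{cyclic} if the minimal set is discrete. Then there is an epimorphism $G\to\Z$. Its kernel $T_O$ fixes the minimal set pointwise, and the other elements have no fixed point in $O$.

Otherwise $O$ is \emph{perfect}. The minimal set is then contained in every non-empty closed invariant subset of $O$. Collapsing its gaps gives a map $\pi$ from $O$ onto a line $\ell$, on which $G$ acts minimally through a group $P=G/T_O$. If $P$ were abelian it would act freely, and hence be a quotient of a cyclic group of germs, which is impossible. So the group $P_c\supseteq[P,P]$ of compactly supported elements is non-trivial. We use the following facts from \cite{BMRT}.
\begin{itemize}
\item $P$ can map any bounded interval into any open interval.
\item $M=[P_c,P_c]$ is the least non-trivial normal subgroup of $P$, and it is perfect. So $P$ is not solvable, and its proper quotients are metabelian.
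\item The action is either \emph{laminar} or \emph{locally moving}. Laminar means that it preserves a \emph{lamination}: a non-empty closed set of bounded open intervals, its \emph{leaves}, which are pairwise nested or disjoint. Locally moving means that for each open interval $I$, the elements supported in $I$ have no fixed point in $I$; they then act minimally on $I$.
\item If one faithful minimal action of $P$ on a line is locally moving, then every faithful minimal action with a non-trivial compactly supported element is conjugate to it.
\end{itemize}
In both cases we call $T_O$ the \emph{kernel} of $O$. Its elements have compact support in $O$.

\begin{Lemma}\label{dyn}
\begin{enumerate}
\item[(a)] Let $1\neq T\trianglelefteq P$. Two non-trivial normal subgroups of $T$ do not commute.
\item[(b)] Suppose that $G$ preserves an interval $O$ and a family of pairwise nested or disjoint intervals with closures in $O$ which exhausts $O$. Then an element which is non-trivial at one end of $O$ is attracting at both ends or repelling at both ends.
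\item[(c)] Two laminar orbitals of $G$ with the same kernel have the same group $P_c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $g,g'$ map a bounded interval containing $I\cup I'$ into the open intervals $I$ and $I'$ respectively. Then $[g,g']$ maps a point of $I'$ into $I$. On a given compact set, any $x\in P_c$ agrees with $[x,k]$ for a suitable $k\in M$. So $M\le T$ is topologically transitive. By the double commutator argument, two non-trivial normal subgroups of $T$ therefore contain, for one and the same interval $I$, the derived subgroup of the group of elements of $M$ supported in $I$. That derived subgroup is not abelian.

(b) Otherwise a power of the element maps a large member of the family across another member.

(c) Let $c$ have compact support $K$ in the first line but not in the second. By (b) it has a largest fixed point $x$ in the second line. If $k$ displaces $K$, then $kck^{-1}$ commutes with $c$, so $kx=x$. Such elements $k$ generate $P$, because for each $h$ there is $k$ such that both $k$ and $hk$ displace $K$. This contradicts minimality.
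\end{proof}

\section{Systems of cuts}

\begin{Definition}
A \emph{cut} is a non-empty open set $C\subset\Omega$ with the following properties.
\begin{enumerate}
\item[(C1)] $C$ is a finite union of intervals with periodic endpoints. Each of its maximal intervals omits at least one endpoint, and $p(C)=\min\ov C$ is not in $C$.
\item[(C2)] Every $z\in\partial C$ has $H_z=H_C$, and the group $L_C=H_{(z)}$ does not depend on $z\in\partial C$.
\item[(C3)] $[c,c']|_C\in H$ for all $c,c'\in L_C$.
\item[(C4)] For each endpoint $e$, the set $H_e\,p(C)$ is an orbit of a finitely generated subgroup of $H$.
\end{enumerate}
Two sets are \emph{compatible} if their closures are disjoint or the closure of one lies in the other. A \emph{system} is a union $\CC$ of finitely many $H$-orbits of cuts, in which distinct cuts are compatible.
\end{Definition}

Condition (C3) is the essential one. Fix a system $\CC$.

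\begin{Lemma}\label{fam}
A family of cuts defined by comparing endpoints with finitely many rational points is, effectively, a finite union of families $\RR C$ with $\RR$ regular.
\end{Lemma}

\begin{proof}
Let $e$ be an endpoint of $C$ and $z$ a rational point. By Lemma \ref{reg}(a), the points of $He$ below $z$ form a set $\RR e$. So $\{hp(C):he<z\}=\RR H_e\,p(C)$, which is regular by (C4). Take Boolean combinations and apply Lemma \ref{reg}(a) again.
\end{proof}

A \emph{site} is a chain $y\subseteq\CC$, possibly empty, which contains every cut larger than one of its members. We write $C^\uparrow$ for the site with least element $C$. The \emph{carrier} of $y$ is the closed set
\[
K_y=\bigcap_{C\in y}\ov C\ \setminus\ \bigcup_{C\notin y}C .
\]
Put $p(y)=\sup_{C\in y}p(C)$, and $p(\emptyset)=0^+$. Compatibility gives $p(y)\in K_y$ and $y=\{C:p(y)\in\ov C\}$. Hence $H_y=H_{p(y)}$.

A point $z$ lies only in the carriers of the sites $\{C:z\in C\}$ and $\{C:z\in\ov C\}$. So $H_z\le H_y$ for $z\in K_y$, and Lemma \ref{fg} applies to $K_y$. If $z$ is rational, these carriers are effectively regular by Lemma \ref{fam}.

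Call $y$ \emph{special} if a translate of $K_y$ contains an end of a bump of an element of $\Gamma$. There are finitely many orbits of special sites. If $y$ is not special, then a $\Gamma$-conjugate which is trivial at one point of $K_y$ is trivial on $K_y$.

A cut is \emph{below} $y$ if it is strictly contained in every cut of $y$. A \emph{direction} at $y$ is the union of a maximal chain of cuts below $y$ containing a given one. Distinct directions are disjoint. A direction $D$ is a finite union of intervals, each with an endpoint in $\partial D$. Moreover $\min\ov D\in\partial D\subseteq K_y$, and each point of $\partial D$ has the same stabilizer in $H_y$ as $D$.

\begin{Lemma}\label{res}
Let $N\le H_y$, and let $W$ be the union of the orbitals of $N$ which meet $K_y$.
\begin{enumerate}
\item[(a)] $W\subseteq C$ for all $C\in y$.
\item[(b)] If $N$ preserves a direction $D$, then $D\cap W=\emptyset$. Otherwise $\ov D\subseteq W$.
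\item[(c)] $[c,c']|_W\in H$ for all $c,c'\in[N,N]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This is clear if $C$ is least in $y$. Otherwise $K_y\subset C$. Let $h\in N$; we may assume that $hC\subseteq C$. Then $h$ induces a monotone surjection of the finite set of intervals of $C$ which meet $K_y$. This map is the identity.

(b) If $N$ preserves $D$, it preserves each interval of $D$, and these miss $K_y$. If $h\in N$ displaces $D$, the closure of each interval of $D$ lies in an orbital of $h$, and it meets $K_y$.

(c) The elements $c,c'$ are trivial at every point fixed by $N$. So the compact set $Y=(\supp c\cup\supp c')\setminus W$ misses $K_y$. Hence there are $C\in y$ and cuts $C_1,\dots,C_m$ below $y$, each meeting $Y$, which cover $Y\cap\ov C$. (Take $C=\Omega$ if $y=\emptyset$.) By (b), their directions are $N$-invariant and miss $W$. Since $N$ fixes $p(y)$ and the least boundary points of these directions, we can shrink $C$ and enlarge the $C_i$ so that $c,c'$ lie in $L_C$ and in all $L_{C_i}$, and the $C_i$ are disjoint. Then $[c,c']|_W=[c,c']|_C\prod_i([c,c']|_{C_i})^{-1}$.
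\end{proof}

\section{Complete systems of cuts}\label{s:complete}

Put $N_y=L_C$ if $y=C^\uparrow$, and $N_y=H_y$ if $y$ has no least element. A site is \emph{small} if $N_y$ fixes $K_y$ pointwise. A system is \emph{complete} if all its sites are small. We construct a complete system by starting from the empty one and adding one orbit of cuts at a time.

\subsection{Classes of orbitals}

\begin{Lemma}\label{class}
Let $N\le H_y$ and $W$ be as in Lemma \ref{res}, and let $O\subseteq W$ be an orbital of $N$. Suppose that $G=H_O$ normalizes $N$ and that $O$ is a full orbital of $G$. Then there is a finite union $U\supseteq O$ of orbitals of $N$ in $W$, the \emph{class} of $O$, such that the following hold.
\begin{enumerate}
\item[(a)] Each component of $U$ is a full orbital of $G$ with kernel $T_O$.
\item[(b)] If $h\in H_y$ normalizes $N$ and $hU\cap U\ne\emptyset$, then $h\in G$.
\item[(c)] $[c,c']|_U\in H$ for all $c,c'\in G$ trivial on $\partial U$.
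\item[(d)] If $z\in U$ and $z'\in W$ have the same stabilizer in $G$, then $z'\in U$.
\item[(e)] If $O$ is perfect, the elements of $H$ supported in $U$ have no common fixed point in $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ends of $O$ lie in $K_y$, so $G\le H_y$ and $G$ preserves $W$.

\emph{Suppose that $O$ is perfect.} For a finite union $Y$ of orbitals, let $N_Y$ consist of the elements of $N$ trivial on $W\setminus Y$. Since $[N_Y,N_{Y'}]\le N_{Y\cap Y'}$, Lemma \ref{dyn}(a) shows that there is a least $U$ for which $N_U$ has non-trivial image in $P$. It is $G$-invariant. Let $O'$ be a component of $U$. The elements of $G$ trivial on $O'$ have trivial image in $P$, since otherwise their commutators with $N_U$ would contradict minimality.

Choose $t_1,\dots,t_m\in G$ with no common fixed point in $O$, and $c\in[G,G]$ non-trivial in $P$. If $G$ were trivial at an end of $O'$, a conjugate of $c$ would commute with all $t_i$ on $O'$, and hence in $P$. The $t_i$ would then fix the extreme points of its support. So $O'$ is full.

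Suppose that $n\in T_{O'}$ is non-trivial in $P$. Let $I\subset O'$ be a compact $T_{O'}$-invariant interval containing the support of $n$ in $O'$. The elements of $T_{O'}$ trivial on $O'\setminus I$, and those trivial on $I$, form two normal subgroups of $T_{O'}$. Each contains a conjugate of $n$, and they commute on $O'$. This contradicts Lemma \ref{dyn}(a). So $T_{O'}\le T_O$. Equality holds because $P$ is not metabelian. This proves (a).

The second derived subgroup of $N_U$ is normal in $G$ and non-trivial in $P$, so it has no fixed point in $U$. With Lemma \ref{res}(c) this gives (e), and Lemma \ref{disp}(b) gives (c). The group $N_U$ moves every point of $U$ and no other point of $W$, which gives (d). In (b), the group $N_{hU}$ has no fixed point in some component of $U$, so it is non-trivial in $P$. Hence $hU\supseteq U$, and $h$ preserves every component of $U$.

\emph{Suppose that $O$ is cyclic.} Let $T=T_O\cap N$, and choose $t\in N$ with $N=\langle T,t\rangle$. Let $U_0$ be the union of the full cyclic orbitals of $N$ in $W$ with kernel $T$. There are finitely many, since each is an orbital of $t$. They are preserved by $G$ and are cyclic for $G$. Let $U$ be the union of those whose kernel in $G$ is $T_O$. Then (a) and (b) hold. We claim:
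\begin{itemize}
\item[$(*)$] for compact $K\subset U_0$, the group $N_{(K)}$ has no fixed point in $W\setminus U_0$; for compact $K\subset U$, the group $G_{(K)}$ has no fixed point in $U_0\setminus U$.
\end{itemize}
Let $O'$ be an orbital in the set in question. If $O'$ is cyclic, take an element in the kernel of $O$ but not in that of $O'$, and conjugate it off $K$ by a power of $t$. If $O'$ is a perfect orbital of $N$, use the group $N_{U'}$ given by the first part of the proof, with $N$ in the role of $G$.

Otherwise $N$ is trivial at an end of $O'$, say the left one. Then $T$ has no fixed point in $O'$: its fixed points would accumulate at that end, where $t$ is trivial. Let $z\in O'$. After inverting $t$ if necessary, the set $\{t^{-n}z:n\ge0\}$ is relatively compact in $O'$. Let $h\in T$ displace it. Then $t^nht^{-n}$ moves $z$, and is trivial on $K$ for large $n$. This proves $(*)$, and (d) follows.

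For (c), replace $c$ by $c_1=[[c,t^i],t^j]\in[N,N]$, and $c'$ by a similar element $c_1'$. On $U$, each is the original element multiplied by three distant conjugates of it or of its inverse. For suitable exponents we thus have $[c_1,c_1']=[c,c']$ on $U$. Both elements have compact support in $W$. By $(*)$ and Lemma \ref{disp}(a), we can conjugate $c_1'$, without changing it on $U$, so that its support misses that of $c_1$ first in $U_0\setminus U$ and then also in $W\setminus U_0$. Now apply Lemma \ref{res}(c).
\end{proof}

\subsection{Three kinds of cuts}

We attach a set $C(U)$ to a class $U$. If $O$ is cyclic or laminar, put $C(U)=U$, and call it \emph{cyclic} or \emph{laminar} accordingly. By Lemmas \ref{class} and \ref{dyn}, all points of $\partial U$ have the same germ stabilizer in $G$, and (C3) holds for it.

Suppose that $O$ is locally moving. The actions on the lines of all components of $U$ are conjugate. So there is an equivariant map $\pi\colon U\to\ell$, which we take to be increasing on the leftmost component. Choose $\sigma\in H$ supported in $U$ and non-trivial in $P$. Considering its conjugates, we see that:
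\begin{itemize}
\item[$(**)$] for each open half-line $I\subset\ell$, the elements of $H$ supported in $\pi^{-1}(I)$ have no common fixed point in $\pi^{-1}(I)$.
\end{itemize}
Let $a$ be the infimum of the support of $\sigma$ in $\ell$. Let $C(U)$ consist of $\pi^{-1}((a,\infty))$ and the ends of $U$ which lie over $+\infty$. We call it a \emph{half-line} cut. It is a union of smaller translates of itself. Its boundary points are periodic. Their germ stabilizer in $G$ is the group $L$ of elements which are trivial in $\ell$ just to the right of $a$.

To check (C3), consider $L|_{C(U)}$ modulo the elements of $H$ supported in $C(U)$. The elements trivial near $+\infty$ form a normal subgroup with cyclic quotient. It is abelian by $(**)$ and Lemma \ref{disp}(b). It is central, because by $(**)$ each of its elements can be conjugated arbitrarily close to $a$. So the whole group is abelian.

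By $(**)$, two points of $U$ with the same stabilizer in $G$ have the same image under $\pi$.

In all three cases $\partial C(U)\subseteq K_y$, and every direction $D$ at $y$ is compatible with $C(U)$. Indeed, if $D$ meets $U$, then $\ov D\subset U$ by Lemmas \ref{res}(b) and \ref{class}(d). In the locally moving case each interval of $D$ misses $K_y$, so it lies in a fibre of $\pi$. By the last remark, $\ov D$ lies in a single fibre.

We conclude that $\CC\cup H\cdot C(U)$ is a system, provided that:
\begin{enumerate}
\item[(i)] $\ov U$ lies in every cut of $y$;
\item[(ii)] each end of $U$ has stabilizer $G$ in $H$, and $P$ is finitely generated in the locally moving case;
\item[(iii)] $C(U)$ is compatible with $hC(U)$ for all $h\in H_y\setminus G$.
\end{enumerate}
For $h\notin H_y$, an old cut belongs to exactly one of $y$ and $hy$, and compatibility of $C(U)$ with $hC(U)$ follows from compatibility with that cut. Condition (C2) follows from (iii), and (C4) from (ii).

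\subsection{Refining a system}\label{ss:refine}

Assume that all cuts of $\CC$ are of these three kinds, and that $y$ is not small. Let $O$ be an orbital of $N_y$ which meets $K_y$, and put $G=H_O$. By Lemma \ref{fg}, $G$ acts on $K_y\cap\ov O$ through a finitely generated group. So $O$ is full, and $P$ is finitely generated when $O$ is perfect. Let $U$ be the class of $O$. By Lemma \ref{class}(b), distinct $H_y$-translates of $U$ are disjoint, and the ends of $U$ have stabilizer $G$.

\medskip\noindent\emph{Case 1: $O$ is cyclic or locally moving.} We add the orbit of $C(U)$. Only (i) needs comment. It can fail only if $y=C^\uparrow$ and an end of $U$ lies in $\partial C$. Then $C$ is not a half-line cut, since $y$ is not small. It is not cyclic, since the fixed points of $L_C$ would accumulate at that end. So $C$ is laminar and shares a component with $U$, contrary to the assumption on $O$.

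\medskip
Now let $O$ be laminar. Let $\hgt\colon G\to\Z$ be the epimorphism given by the germs at the ends of $O$, normalized so that an element $t$ with $\hgt(t)=1$ contracts large leaves. Fix a large leaf $\lambda$. Every orbit of leaves has a member between $\lambda$ and $t^{-1}\lambda$. So there is a minimal invariant lamination $\Lambda$. Fix $\sigma\in H$ supported in $U$ and non-trivial in $P$.

\medskip\noindent\emph{Case 2: the $P_c$-translates of each leaf of $\Lambda$ are equal or disjoint.} Put
\[
N_j=\langle h\sigma h^{-1}:h\in G,\ \hgt(h)\ge j\rangle .
\]
Each $N_j$ is normalized by $\ker\hgt$, and $\bigcup_jN_j$ has no fixed point in $U$. In $\ell$, the group $N_0$ is supported in the $P_c$-translates of one large leaf, so its orbitals are bounded. Its support differs from that of $N_1$, since otherwise it would be $P$-invariant. Choose an orbital $O_1\subset O$ of $N_0$ containing a point of the minimal set which is fixed by $N_1$.

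A subgroup of $G$ which contains $N_0$ and is not in $\ker\hgt$ contains every $N_j$. So the stabilizer of an end of $O_1$ lies in $\ker\hgt$, and equals $G_1=H_{O_1}$. Lemma \ref{fg} applies to the set of points of $K_y\cap\ov{O_1}$ lying in no orbital of $N_1$. So $O_1$ is a full orbital of $G_1$, with a finitely generated group acting on its minimal set. Let $U_1$ be its class with respect to $N_0$. By Lemma \ref{class}(b) and the same reasoning, every end of $U_1$ has stabilizer $G_1$. In particular $\ov{U_1}\subset U$.

We add the orbit of $C(U_1)$, and check (iii). Translates of $U_1$ by $\ker\hgt$ are equal or disjoint. Let $\hgt(h)=j>0$, and suppose that a component $I$ of $hU_1$ meets $U_1$. As $I$ is an orbital of $N_j\le N_0$, it lies in a component of $U_1$. They have no common end, since otherwise $h$ would normalize $G_1$, and $G_1$ would contain every $N_i$. Hence all ends of $hU_1$, which lie in $K_y$ and have the same stabilizer, are moved by $N_0$. By Lemma \ref{class}(d), $h\ov{U_1}\subset U_1$. The $G_1$-translates of each component of $hU_1$ are equal or disjoint. So if $O_1$ is locally moving, each component, and then all of $h\ov{U_1}$, lies in one fibre. This proves (iii).

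\medskip\noindent\emph{Case 3: $c\lambda\supsetneq\lambda$ for some $c\in P_c$ and $\lambda\in\Lambda$.} Let $\mu$ be the least leaf containing $\lambda$ such that $c$ fixes all leaves containing $\mu$. Leaves moved by $c$ accumulate on $\mu$ from inside. Near each end of $\mu$, the element $c$ is either trivial or free of fixed points. So there is a leaf $\lambda'$ such that $c$ moves every member of
\[
\mathcal V=\{\nu\in\Lambda:\lambda'\subsetneq\nu\subsetneq\mu\}.
\]
After inverting $c$ if necessary, $c^n\nu$ increases to $\mu$ for each $\nu\in\mathcal V$. The set $\mathcal V$ is open and non-empty, so its translates cover $\Lambda$.

For a leaf $\nu$, let $S(\nu)\subseteq U$ be the preimage of the set of points, in the lines of all components of $U$, which are moved by the derived subgroup of the group of elements of $P$ supported in $\nu$. If two commuting groups have overlapping orbitals, then the orbitals coincide and the groups are abelian there, because commutators have compact support. So disjoint leaves have disjoint sets $S(\nu)$. These sets exhaust $U$.

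Choose translates $\lambda_0\subset\lambda_1$ of $\mu$ such that, in $\ell$, an orbital of $\sigma$ contains $\ov{\lambda_0}$, the leaf $\lambda_1$ contains the closed support of $\sigma$, and $\supp\sigma\subset S(\lambda_1)$. We claim that some translate $J$ of $\mu$ is exhausted by leaves $h\lambda_0$ with $h\lambda_1\subseteq J$.

Let $\nu$ be the union of a maximal chain of translates of $\lambda_0$ under the stabilizer of $\lambda_1$. If $\nu=\lambda_1$, take $J=\lambda_1$. Otherwise $\nu$, and a member $h\lambda_0$ of the chain close to it, lie in some $k\mathcal V$. If $k\mu\subseteq\lambda_1$, then $kck^{-1}$ fixes $\lambda_1$ and its powers push $h\lambda_0$ beyond $\nu$, contradicting maximality. So $\lambda_1\subsetneq k\mu$. The powers of $kck^{-1}$ then show that $J=k\mu$ works.

It follows that the elements $h\sigma h^{-1}$ with $h\lambda_1\subseteq J$ are supported in $S(J)$ and have no common fixed point in $J$. Also, every leaf which is a translate of $J$ and lies strictly inside $J$ has its closure in $J$; otherwise it would cross one of the $h\lambda_0$. Let $O_1\subset O$ be the preimage of $J$, and put $G_1=H_{O_1}$. By Lemma \ref{dyn}(b), applied to a conjugate of $c$, the orbital $O_1$ of $G_1$ is full. It is perfect and laminar. Let $U_1$ be its class with respect to $G_1$. Then $U_1\subseteq S(J)$.

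We add the orbit of $U_1$. If $hJ\cap J=\emptyset$, then $hU_1\cap U_1=\emptyset$. If $hJ\subsetneq J$, some element supported in $U_1$ displaces $hJ$. It then displaces $hU_1$, so $h\ov{U_1}\subset U_1$. This gives (iii), and with it (ii) and (i).

The set $U_1$ is the union of its smaller translates. Indeed, that union is $G_1$-invariant and consists of finitely many intervals, so it is a union of components of $U_1$. A large translate supports elements acting non-trivially on the minimal set of $O_1$, so it meets every component.

\begin{Lemma}\label{simple}
In Case 3, $O_1$ is a recurrent leaf of $H$, and $[P_c,P_c]$ is an infinite simple group.
\end{Lemma}

\begin{proof}
The first assertion has been proved. Since translates of $\mathcal V$ cover $\Lambda$, the union of a maximal chain of $P_c$-translates of a leaf cannot be a leaf, so it is $\ell$. These are also translates under $M=[P_c,P_c]$. A non-trivial normal subgroup of $M$ contains the commutators of all elements of $M$ supported in some leaf. It therefore contains $[M,M]=M$.
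\end{proof}

In all three cases, the $G$-translates of the new cut form an upward directed family. We say that they are \emph{made in} $U$.

\subsection{Termination}

\begin{Theorem}\label{complete}
The process of Section \ref{ss:refine} stops. So $H$ has a complete system of cuts.
\end{Theorem}

\begin{proof}
\emph{Half-line cuts.} Let $G$ be the stabilizer of the class in which the cut is made. It is the stabilizer of an end, and $P$ is not cyclic. So by Lemma \ref{gen}(a), some $\Gamma$-conjugate in $G$ is non-trivial in $P$. It has a bump whose two ends lie in $K_y$ and have different images in $\ell\cup\{\pm\infty\}$. After the step these ends no longer lie in a common carrier. Carriers only shrink, so each bump of an element of $\Gamma$ accounts for at most one such step.

\emph{Laminar cuts.} Let $J=(a,b)$ be a component of the new cut. By Lemma \ref{gen}(c), after translating we have $a^+\in[u_q]$, and a product $t$ of $\tau^{-1}$'s contracts $[u_q]$ towards $a^+$. By Lemma \ref{dyn}(b), $t$ also contracts at $b^-$. Every cyclic permutation of this product plays the same role for a translate of $J$. Choose one for which all partial products have slope at most $1$ at $b^-$.

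Fix $n_0$ such that every $\tau^{-1}$ maps each dyadic interval of depth $n_0$ linearly onto a dyadic interval. Then $t$ contracts the interval $[v]\ni b^-$ of depth $n_0$ linearly towards $b^-$.

Suppose that a component $J'$ of an earlier laminar cut gave the same pair $(q,v)$. Then $t^nJ'\to J$. Now $J$ meets $K_y$, and $\ov J$ lies in an orbital of $N_y$. For large $n$ the cut with component $t^nJ'$ belongs to $y$, so by Lemma \ref{res}(a) the interval $t^nJ'$ contains that whole orbital. This is a contradiction. So there are finitely many such steps.

\emph{Cyclic cuts.} Translate a component $J=(a,b)$ so that $a^+\in[u_q]$ is as in Lemma \ref{gen}(c) and $J$ contains the right end of $[u_q]$. Components with the same $q$ are then nested. Unless $J$ is the outermost one, applying the contraction of $[u_q]$ to a larger one gives intervals of cuts which contain $\ov J$ and whose left ends tend to $a$. In that case $a$ is an interior fixed point of the contraction, so it is not dyadic. The same holds on the right.

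If there were infinitely many steps, some $J$ would be approximated in this way on both sides, with $a$ and $b$ not dyadic. An element of $H_J$ with no fixed point in $J$ is then linear near $a$ and near $b$, expanding at one and contracting at the other. It maps a close approximant of $J$ across itself, contradicting compatibility.
\end{proof}

From now on $\CC$ is the complete system so constructed. Put $Q_y=H_y/H_{(K_y)}$. The image of $N_y$ in $Q_y$ is abelian, since it fixes $K_y$ pointwise. If $y=C^\uparrow$ with $C$ laminar or a half-line cut, then $K_y=\partial C$. So $Q_y$ is a finitely generated abelian group, except when $y=C^\uparrow$ with $C$ cyclic. In that case $H_y=N_y\rtimes\langle t\rangle$, the element $t$ has no fixed point in $C$, and the image of $N_y$ is a finitely generated $\Z[t^{\pm1}]$-module.

\begin{Lemma}\label{noeth}
Let $z_1,\dots,z_m\in K_y$. Every $H_y$-submodule of $B=\bigoplus_i\Z[H_y/H_{(z_i)}]$ is finitely generated and has decidable membership.
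\end{Lemma}

\begin{proof}
If $Q_y$ is abelian, this is standard \cite{BCM}. Otherwise, decompose $B$ as an $N_y$-module according to the point of $K_y$ at which a germ is taken. On each summand $N_y$ acts through the slope at that point. Collect the summands with trivial action into $B_0$, which is finitely generated over $\Z[t^{\pm1}]$. Collect the others into modules $B_c$, according to the kernel of the action. Each $B_c$ has finitely many summands, because an element has finitely many bumps. It is a module over a ring $\Z[s_c^{\pm1}]$. The element $t$ permutes the $B_c$ freely, with finitely many orbits.

Let $A\le B$ be a submodule, with projections $A_c$. Multiplying $x\in A$ by suitable elements $k-1$, with $k\in N_y$ acting non-trivially on $B_c$, we can kill all components of $x$ other than $x_c$. As $A_c$ is finitely generated, $f_cA_c\subseteq A$ for some product $f_c$ of polynomials $s_c^n-1$ with $n\neq0$. We choose the $f_c$ equivariantly under $t$. Then
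\[
\bigoplus_cf_cA_c\ \le\ A\ \le\ B_0\oplus\bigoplus_cA_c ,
\]
and the quotient of the outer terms is a finitely generated $\Z[t^{\pm1}]$-module.
\end{proof}

\section{The module of charges}\label{s:charge}

\subsection{The group $\widehat H$}

Let $\widehat H$ be generated by $H$ and the maps $c|_C$, for $C\in\CC$ and $c\in L_C$. It preserves $\CC$. It is finitely generated by Lemma \ref{gen}(a), since for $g\in\Gamma$ the map $g|_C$ is the restriction of $g$ to a union of bumps.

Let $\mathcal L=\bigoplus_{C\in\CC}L_C$. For $\mathbf c=(c_C)\in\mathcal L$, let $\Pi(\mathbf c)$ be the product of the maps $c_C|_C$, with larger cuts on the left. Put $\mathcal K=\{\mathbf c:\Pi(\mathbf c)\in H\}$.

\begin{Proposition}\label{K}
We have $\widehat H=H\,\Pi(\mathcal L)$. The set $\mathcal K$ is an $H$-invariant subgroup of $\mathcal L$ which contains $[\mathcal L,\mathcal L]$.
\end{Proposition}

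\begin{proof}
Let $f=c|_D$, and let $\mathbf f\in\mathcal L$ have the single entry $c$ at $D$. Let $\phi_f$ be the automorphism of $\mathcal L$ which conjugates by $c$ the coordinates strictly inside $D$, and fixes the others. For $\mathbf d\in\mathcal L$ write $\Pi(\mathbf d)=d_{\rm out}d_{\rm in}$, where $d_{\rm in}$ comes from the cuts strictly inside $D$. Then
\[
\Pi(\phi_f\mathbf d)=d_{\rm out}fd_{\rm in}f^{-1},\qquad \Pi(\mathbf d\mathbf f)=\Pi(\phi_f\mathbf d)\,f .
\]
The second formula gives $\widehat H=H\Pi(\mathcal L)$.

On $\ov D$, the map $d_{\rm out}$ agrees with an element of $H$. So if $\mathbf d\in\mathcal K$, then $d_{\rm in}=x|_D$ for some $x\in L_D$. Then $\Pi(\phi_f\mathbf d)=\Pi(\mathbf d)\,[x^{-1},c]|_D\in H$ by (C3). Thus $\phi_f$ preserves $\mathcal K$.

Removing the entries of $\mathbf c$ one at a time, always at a minimal cut, we get $\Pi(\mathbf d\mathbf c)\in H\,\Pi(\mathbf c)$ for all $\mathbf d\in\mathcal K$ and $\mathbf c\in\mathcal L$. So $\mathcal K$ is a subgroup. It is clearly invariant, and it contains the commutators by (C3).
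\end{proof}

So $A=\mathcal L/\mathcal K$ is an $H$-module. We call its elements \emph{charges}. There are equivariant homomorphisms $\theta_C\colon L_C\to A$, and
\begin{equation}\label{crit}
h\,\Pi(\mathbf c)\in H\iff\sum_C\theta_C(c_C)=0\qquad(h\in H).
\end{equation}
The group $L_C$ fixes every element of $\theta_C(L_C)$. If $c|_C=c'|_{C'}$, then $\theta_C(c)=\theta_{C'}(c')$.

\subsection{Locating the generators}

Let $g\in\Gamma\cap L_{C_0}$, and suppose that $f=g|_{C_0}\ne1$. Put $\theta=\theta_{C_0}(g)$. Let $\UU$ be the chain of all cuts containing $\supp f$. Let $\UU_0\subseteq\UU$ be its initial segment of cuts $C$ with $g\in L_C$ and $g|_C=f$. Call a site $y\subseteq\UU\setminus\UU_0$ \emph{admissible} if $L_C$ fixes $y$ for all $C\in\UU\setminus y$. A union of admissible sites is admissible, so there is a largest one, $y_f$.

\begin{Lemma}\label{loc}
The point $p(y_f)$ is rational, and $L_C$ fixes $\theta$ for all $C\in\UU\setminus y_f$.
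\end{Lemma}

\begin{proof}
Let $\mathcal D=\{C:\theta\in\theta_C(L_C)\}$, which contains $\UU_0$. We claim that if $C\in\UU$ and some $C'\in\mathcal D$ is not contained in $C$, then $C\in\mathcal D$.

We may assume that $C\supset C_0$. Write $\theta=\theta_{C'}(c')$. By \eqref{crit}, $x=(c'|_{C'})^{-1}f\in H$. If $C'$ is disjoint from $C$, then $x\in L_C$ and $x|_C=f$. If $C'\supsetneq C$, the same holds for $c'x$. This proves the claim.

So $y^*=\UU\setminus\mathcal D$ consists of the cuts outside $\mathcal D$ which contain every member of $\mathcal D$. It is a site, and it is fixed by the stabilizer of $\theta$. Hence it is admissible. Therefore $\UU\setminus y_f\subseteq\mathcal D$, which gives the second assertion.

Let $Z=\{p(C):C\in\UU\setminus\UU_0\}$. Let $Y$ be the set of points which, for some $C\in\UU$, lie outside $\ov C$ and are moved by $L_C$. Both sets are regular, by Lemmas \ref{fam} and \ref{reg}(b). A site $y\subseteq\UU\setminus\UU_0$ is admissible exactly when $p(y)\notin Y$. If $p(y_f)=\alpha^-$ were irrational, it would lie in $\ov Z\setminus Y$. By Lemma \ref{reg}(c), so would a larger point $\beta^-$. Then $\{C\in\UU\setminus\UU_0:p(C)<\beta^-\}$ would be a larger admissible site.
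\end{proof}

There are finitely many pairs $(g,f)$. Let $\YY$ be the union of the orbits of the sites $y_f$. For $y\in\YY$, let $E_y\le A$ be generated by the charges $h\theta$ with $hy_f=y$. Form the external direct sum
\[
E=\bigoplus_{y\in\YY}E_y ,
\]
with its natural surjection $\varepsilon\colon E\to A$. Let $e(g,C_0)\in E_{y_f}$ be the element $\theta$. Put $e(g,C)=0$ when $g|_C=1$.

Let $z$ be the least boundary point of the direction $\bigcup(\UU\setminus y_f)$ at $y_f$. It is rational by Lemma \ref{fam}, and $H_{(z)}$ fixes $\theta$ by Lemma \ref{loc}. So Lemma \ref{noeth} applies to a module which surjects onto $E_{y_f}$. Consequently
\begin{equation}\label{pres}
E\cong\Z[X]/V',\qquad V'\text{ finitely generated},
\end{equation}
with $X$ as in Theorem \ref{A}. Moreover all $H_y$-submodules of $E_y$ are finitely generated and have decidable membership.

\begin{Definition}
A vector $\sum x_{y'}\in E$, with $x_{y'}\in E_{y'}$, is \emph{visible from} a site $y$ if, whenever $x_{y'}\ne0$, we have $y'\subseteq y$ and $L_C$ fixes $x_{y'}$ for all $C\in y\setminus y'$.
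\end{Definition}

These vectors form a group $\Vis(y)$. A vector is \emph{visible} if it lies in some $\Vis(y)$. It is then visible from its own \emph{lowest} site, meaning the largest chain in its support. Deleting terms preserves visibility. By Lemma \ref{loc}, $e(g,C)\in\Vis(C^\uparrow)$, and it is fixed by $L_C$.

\subsection{A finite presentation}

\begin{Theorem}\label{fp}
The module $\ker\varepsilon$ is finitely generated, and it is spanned by visible vectors.
\end{Theorem}

\begin{proof}
For a word $d\in\FF_{(p(C))}$, use \eqref{fact} at $p(C)$ to define
\[
\tilde\theta_C(d)=\sum_jk_j^{-1}e(g_j,k_jC)\in\Vis(C^\uparrow).
\]
Then $\varepsilon\tilde\theta_C(d)=\theta_C(d)$. The factorization \eqref{fact} respects concatenation, and $e(g^{-1},C)=-e(g,C)$. So $\tilde\theta_C$ is a homomorphism. Conjugating $d$ by a letter adds two cancelling terms, and changes the $k_j$ by that letter and by an element of $L_C$. So the family $\tilde\theta_C$ is equivariant. Put $\tilde\theta_\Omega=0$.

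A \emph{region} is a set $R=\ov C\setminus(C_1\cup\dots\cup C_m)$, where $C\in\CC\cup\{\Omega\}$ and the $C_i$ are disjoint cuts strictly inside $C$. It \emph{contains} the site $y$ if $C\in y\cup\{\Omega\}$ and no $C_i$ is in $y$. Regions give a basis of clopen sets for the compact space of sites, and $K_y$ is the intersection of the regions containing $y$. If $d$ is trivial on $R$, put
\[
\mu_d(R)=\tilde\theta_C(d)-\sum_i\tilde\theta_{C_i}(d)\in\ker\varepsilon .
\]
This is additive under subdivision of $R$ by further cuts.

\emph{Step 1.} Let $V_0$ be the submodule generated by the vectors
\[
\tilde\theta_C(g)-e(g,C)\qquad\text{and}\qquad e(g,C)-\sum_ie(g,C_i),
\]
for $g\in\Gamma$, all cuts $C$ with $g\in L_C$, and all regions on which $g$ is trivial; here $e(g,\Omega)=0$. These vectors lie in $\ker\varepsilon$, and there are only finitely many of them. We claim that $\ker\varepsilon$ is generated by $V_0$ and all the $\mu_d(R)$.

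Let $\Pi(\mathbf c)=h\in H$, and lift $h$ and the $c_C$ to words. The finitely many cuts involved divide $\Omega$ into regions $R_C$, indexed by their outer cuts. The word $w_C=h^{-1}\prod_{C'\supseteq C}c_{C'}$, with larger cuts on the left, is trivial on $R_C$. Telescoping gives
\[
\sum_C\tilde\theta_C(c_C)=\sum_C\mu_{w_C}(R_C).
\]
So, modulo the proposed generators, the $\tilde\theta_C$ induce a homomorphism from $A$ to the quotient of $E$. It is onto, because $e(g,C)\equiv\tilde\theta_C(g)$, and $\varepsilon$ is a left inverse to it. This proves the claim.

\emph{Step 2.} Modulo $V_0$, $\mu_\gamma$ vanishes for every $\Gamma$-conjugate $\gamma$. Given $d$, cover $\Omega\setminus\supp d$ by finitely many intervals $[w]$ on which \eqref{fact} applies. Let $K_y$ miss $\supp d$. Unless $K_y$ contains an end of a bump of one of the finitely many factors, $d$ is a product of $\Gamma$-conjugates trivial on a region containing $y$.

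By compactness, $\mu_d$ modulo $V_0$ is therefore a finite sum of atoms $\delta_y(d)$, where $\delta_y(d)$ is the value on any sufficiently small region containing $y$. Each $\delta_y$ is an $\FF_y$-equivariant homomorphism on $\FF_{(K_y)}$. It kills the $\Gamma$-conjugates in that group.

\emph{Step 3: visibility.} Take a small region containing $y$, with the $C_i$ below $y$. Shrink $C$ within $y$, and enlarge the $C_i$ within their directions. The points $p(C)$ and $p(C_i)$ converge to points of $K_y$, so the factorizations \eqref{fact} stabilize. The restrictions of the factors to the cuts are monotone, so they stabilize as well. Hence $\tilde\theta_C(d)$ and $\tilde\theta_{C_i}(d)$ become constant. Each is then visible from $C'^\uparrow$, and fixed by $L_{C'}$, for all the later cuts $C'$. So each is visible from $y$. Thus $\delta_y(d)$ has a visible representative in $\ker\varepsilon$.

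The first generators of $V_0$ are visible. The second ones are additive under subdivision. They vanish unless $R$ contains the empty site, or the site of all cuts containing two given bumps of $g$. So they too are finite sums of atoms, which are visible by the same argument.

\emph{Step 4: finite generation.} If $y$ is not special, $\FF_{(K_y)}$ is generated by $\Gamma$-conjugates, so $\delta_y=0$. Let $y$ be special. By Lemma \ref{fg}, $\FF_{(K_y)}$ is normally generated in $\FF_y$ by $\Gamma$-conjugates and the relators of a presentation of $Q_y$ on finitely many generators. If $Q_y$ is abelian, finitely many relators suffice.

Otherwise $y=C^\uparrow$ with $C$ cyclic. Since $\Z[t^{\pm1}]$ is Noetherian, it suffices to take finitely many relators and the commutators $d=[\gamma,t^n\gamma't^{-n}]$, where $\gamma,\gamma'$ run over finitely many $\Gamma$-conjugates in $L_C$. We show that $\delta_y(d)=0$ for large $|n|$.

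We have $\tilde\theta_C(d)=0$. Both entries of $d$ preserve every direction. A direction on whose boundary both are trivial contributes $0$. Each entry is non-trivial on the boundary of only finitely many directions. For large $|n|$, these miss the support of the other entry. The contribution of such a direction is then a difference of translates of values $\tilde\theta_{C'}(g)$ with $g\in\Gamma$ and $g|_{C'}=1$, so it lies in $V_0$.

There are finitely many orbits of special sites, and the theorem follows.
\end{proof}

\section{The membership problem}\label{s:member}

\subsection{Proof of Theorem \ref{A}}

An element $g$ lies in $\widehat H$ if and only if, for every site $y$, it agrees near $K_y$ with an element of $H$. Necessity follows from Proposition \ref{K}. Conversely, compactness divides $\Omega$ into finitely many regions, on each of which $g$ agrees with an element of $H$. The elements on the two sides of a cut $C$ differ by an element of $L_C$. So $g=h\Pi(\mathbf c)$.

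Let $g\in F$. We can enumerate $\widehat H$. We can also enumerate the elements which do not preserve $\CC$. So it suffices to decide the criterion above, assuming that $g$ preserves $\CC$.

Using the core \cite[Theorem 1.1]{G}, decide whether $g$ is piecewise-$H$. If it is not, then $g\notin\widehat H$. If it is, find $w_1,\dots,w_m\in H$ which agree with $g$ on the intervals $I_1,\dots,I_m$ of a dyadic subdivision. If $K_y$ meets $I_i$, then $w_iy=gy$. So if $K_y$ also meets $I_j$, then $w_i^{-1}w_j\in H_y$. Hence $w_i$ agrees with $g$ near $K_y$, unless $K_y$ contains an end of a bump of some $w_i^{-1}w_j$.

This leaves finitely many sites $y$, whose carriers are computable regular sets. For such a site, let $p(y)\in I_i$ and put $u=w_i^{-1}g$. Since $u$ is trivial at $p(y)$, we must decide whether it agrees near $K_y$ with an element of $H_{(p(y))}\le N_y$.

If $y$ is not special, this means that $\supp u\cap K_y=\emptyset$, which is decidable. If $y$ is special, translate it to one of finitely many fixed representatives. Check that $u$ fixes $K_y$ pointwise. Its logarithmic slopes at the points of $K_y$ then form a finitely supported vector. It remains to test whether this vector lies in the image of $H_{(p(y))}$, a fixed finitely generated abelian group or $\Z[t^{\pm1}]$-module. This proves (1).

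For (2), search for an expression $g=h\Pi(\mathbf c)$. Let $\kappa(g)$ be a lift of $\sum_C\tilde\theta_C(c_C)$ to $\Z[X]$, and let $V$ be the preimage of $\ker\varepsilon$. Now apply \eqref{crit}, \eqref{pres} and Theorem \ref{fp}. \qed

\subsection{Layers}

From now on assume the hypothesis of Theorem \ref{B}. By Lemma \ref{simple}, either Case 3 never occurred, or no recurrent leaf is rigid.

Let $\CC_i$ be the system after $i$ steps. The partitions of $\YY$ by the value of $y\cap\CC_i$ lead from the trivial partition to the partition into points. Suppose that step $i$ refined the site $x$. If $y\cap\CC_{i-1}$ is not a translate of $x$, it determines $y\cap\CC_i$. If $y\cap\CC_{i-1}=x$, then $y\cap\CC_i$ is determined by the new cuts of $y$ which are made in $H_x$-translates of $U$. We call these the \emph{own} cuts of $y$. We refine the partition, equivariantly, in three stages:
\begin{enumerate}
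\item[(1)] by the translate of $U$ in which the own cuts of $y$ are made, with one extra block for sites without own cuts;
\item[(2)] in Case 2, for sites with own cuts, by the set $\nu(y)$ of translates of $U_1$ from which these cuts arise;
\item[(3)] by the set of own cuts.
\end{enumerate}
Let $B$ be a block before one of these stages. Its sub-blocks after the stage will be called \emph{vertices}. Put $E_B=\bigoplus_{y\in B}E_y$.

We order the vertices as follows. In stage (1), the extra block is greatest and the others are incomparable. We give them heights $1$ and $0$. In stage (3), all vertices are incomparable and have height $0$.

In stage (2), we order the sets $\nu(y)$ by reverse inclusion, and allow an empty vertex for every translate of $U_1$. This gives an upward directed tree. If $\nu(y)$ has a least member $hU_1$, its height is $-\hgt(h)$. The remaining vertices are minimal, and we call them \emph{ends}.

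In all stages the order, and differences of heights, are invariant under $H_B$. They are computable by Lemma \ref{fam}.

\begin{Lemma}\label{layer}
\begin{enumerate}
\item[(a)] If a visible vector in $E_B$ has its lowest site in the vertex $v$, then it is supported on vertices $\ge v$.
\item[(b)] Take finitely many visible vectors in $E_B$ with lowest vertices $\le v$. The sum of their parts on vertices $>v$ is visible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This is clear in stages (1) and (2). Stage (3) is non-trivial only for half-line cuts and in Case 3. Let $\mathcal F$ be the family of cuts made in $U$. In Case 2, take instead those arising from the least member of $\nu(y)$; if there is no least member, the stage is trivial. We first observe:
\begin{itemize}
\item[$(\dagger)$] Let $C'\subsetneq C$ be in $\mathcal F$. Let $y'$ be a site such that $y'\cap\mathcal F$ is non-empty and all its members contain $C$. Then $L_{C'}$ moves $y'$.
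\end{itemize}
For half-line cuts, $y'$ determines a point of $\ell$ to the left of the endpoint of $C'$, and $(**)$ applies. In Case 3, if $L_{C'}$ fixed $y'$, it would preserve the intersection of the translates of $O_1$ corresponding to $y'\cap\mathcal F$. The leaf corresponding to $C'$ would then be rigid.

Suppose that a vector visible from $y\in B$ has a term at $y'\in B$, and that $C\in\mathcal F$ lies in $y\setminus y'$. By $(\dagger)$, $C$ is the least member of $y\cap\mathcal F$. We may translate so that $y=y_f$. Since $C$ is the union of smaller members of $\mathcal F$, one of them, say $C'$, contains $\supp f$. As $y_f$ is admissible, $L_{C'}$ fixes $y$. This contradicts $(\dagger)$ for $y$ itself.

(b) There is a cut $C$ which belongs to all the lowest sites of the given vectors, and to none of the sites occurring on vertices $>v$. In stage (1), use the fact that the cuts made in $U$ are upward directed. In stage (2), take a large cut arising from a translate of $U_1$ which belongs to $v$ and to none of the higher vertices that occur. All the parts in question are then visible from $C^\uparrow$.
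\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Theorems \ref{A} and \ref{fp}, it suffices to prove the following for $B=\YY$.

\begin{Proposition}
Let $B$ be a block of one of the partitions above. Every $H_B$-submodule $V\le E_B$ which is spanned by visible vectors is finitely generated and has decidable membership.
\end{Proposition}

\begin{proof}
For a single site this is Lemma \ref{noeth}. Assume that it holds for the vertices of $B$. There are finitely many orbits of non-empty vertices.

Let $I_v\le E_v$ be spanned by the $v$-parts of the visible vectors of $V$ with lowest vertex $v$. If $v$ is not an end, the \emph{width} of such a vector is the difference between its largest and smallest heights. Let $I_{v,d}\le I_v$ be defined using only vectors of width at most $d$.

These are $H_v$-submodules spanned by visible vectors. By induction they are finitely generated and decidable. In particular there is $d_0$ with $I_v=I_{v,d_0}$ for all $v$ other than ends. For one $v$ in each orbit and each $d\le d_0$, choose finitely many visible vectors of $V$ of width at most $d$ whose $v$-parts generate $I_{v,d}$. Do the same for $I_v$ when $v$ is an end.

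If $x_v\in I_v$, we can \emph{reduce $x$ at $v$}: we find a combination of translates of the chosen vectors, with lowest vertex $v$ and $v$-part $x_v$, and subtract it from $x$. If $x_v\in I_{v,d}$, we can do so using vectors of width at most $d$.

\emph{Finite generation.} Let $x\in V$ be visible, with lowest vertex $v$. If $v$ is an end, reducing at $v$ leaves a visible vector supported above $v$, by Lemma \ref{layer}(b). Otherwise, let $d$ be the width of $x$, and reduce using vectors of width at most $d$. This leaves zero or a visible vector of smaller width. So the chosen vectors generate $V$.

\emph{A necessary condition.} We claim that if $x\in V$ and $v$ is minimal among the vertices of its support, then $x_v\in I_v$. Write $x$ as a sum of visible vectors $x_j\in V$. For each $x_j$ with lowest vertex $<v$, let $u_j$ be its highest vertex below $v$. Let $u$ be maximal among the $u_j$, and consider the sum of those $x_j$ with $u_j\le u$. On vertices $\le u$ it agrees with $x$, so it vanishes there. By Lemma \ref{layer}(b), it is a visible vector of $V$ supported on vertices $\ge v$. Doing this for each maximal $u$ proves the claim.

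\emph{The algorithm.} Let $x\in E_B$. In stage (3), test each $x_v$ for membership in $I_v$. In the other stages, choose a vertex $w$, not an end, which lies above the whole support of $x$.

As long as $x$ has terms on vertices $\le w$, take a minimal such vertex $v$. If $x_v\notin I_v$, then $x\notin V$. Otherwise reduce at $v$. This only creates terms above $v$, and never on an end. There are finitely many vertices between a non-end vertex and $w$. So this phase terminates.

By Lemma \ref{layer}(b), what remains is visible. If it is non-zero, let $v$ be its lowest vertex and $d$ its width. If it lies in $V$, then its $v$-part lies in $I_{v,d}$ by definition. Test this. If the test succeeds, reduce using vectors of width at most $d$, which leaves zero or a visible vector of smaller width. After at most $d+1$ such steps we have either reached $0$, so that $x\in V$, or found that $x\notin V$.
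\end{proof}

\section{Open problems}

The hypothesis of Theorem \ref{B} was used only in Lemma \ref{layer}(a), for cuts from Case 3. If such a cut is rigid, a visible vector can have terms at different places of a dense chain of cuts. The reduction of lowest terms then need not terminate. We expect that rigid recurrent leaves do occur, for example in the groups of large elementary class constructed in \cite{BBM}. By Theorem \ref{A}, a positive answer to the next question would show that every finitely generated subgroup of $F$ has decidable membership.

\begin{Problem}
Let $H\le F$ be finitely generated, and let $X$ be a finite union of $H$-sets $H/H_{(p)}$ with $p$ rational. Does every finitely generated submodule of $\Z[X]$ have decidable membership?
\end{Problem}

Our algorithm uses finitely many data attached to $H$: the orbits of cuts, the modules $E_y$, and the generators of the modules $I_{v,d}$.

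\begin{Problem}
Can these data be computed from a generating set of $H$? How fast can the distortion of the subgroups in Theorem \ref{B} grow?
\end{Problem}

\end{document}
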